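\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ox}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Jv}{J^{\vee}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Nat}{\mathrm{Nat}}
\def\CC{{\mathscr C}}
\def\CD{{\mathscr D}}
\def\CP{{\mathscr P}}
\def\CX{{\mathscr X}}

\begin{document}

\title{Extending functors to a freely adjoined dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small\emph{2020 Mathematics Subject Classification:} 18M05; 18M10; 18A40}

\begin{abstract}
\noindent Let $\CC[\Jv]$ be the result of freely giving a right dual to an object $J$ of a monoidal category $\CC$. Coulembier, Street and Van den Bergh proved that the canonical functor $\Omega:\CC\to\CC[\Jv]$ is fully faithful, and expressed the homs with one end in $\CC$ as coends. We deduce both theorems from one short induction. There is a strict action of $\CC[\Jv]$ on functors $F:\CC\to\Set$, and the induction shows that $W\mapsto (F\cdot W)(\II)$ is the left Kan extension of $F$ along $\Omega$. The two theorems are the case of representable $F$.
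\end{abstract}

\section*{Introduction}

Dual objects obey the same two equations as the adjoint functors of Kan \cite{Kan}. So, when a monoidal category acts on a category, each dual pair acts as an adjunction. Conversely, if $\CC[\Jv]$ is obtained from $\CC$ by freely adjoining a right dual to $J$, then an action of $\CC$ extends to $\CC[\Jv]$ as soon as one adjoint exists. On set-valued functors that adjoint is always available. We use this to give a simpler proof that $\Omega:\CC\to\CC[\Jv]$ is fully faithful.

The theorem is due to Coulembier, Street and Van den Bergh \cite[Theorem~17]{CSV}. They prove fullness by following a factor $\Jv$ along a path of generators, from its creation to its removal, and rewriting the path. For faithfulness they construct a strong monoidal Cayley functor from $\CC$ to the monoidal category of modules from $\CC$ to $\CC$, and extend it by the bicategorical universal property of $\CC[\Jv]$. A third argument, which computes this extension on morphisms, gives coend formulas for the homs with one end in $\CC$ \cite[Theorem~18]{CSV}. Earlier, Delpeuch \cite{Delp} had proved full faithfulness for the adjoining of all duals. His construction rests on the planar diagrams of Joyal and Street \cite{JS}, and his proof of fullness cancels cups against caps by a lemma of Mimram \cite{Mim}. Explicit models for the related problem of adjoining adjoints are given in \cite{DPP,CSZ,RR,Abe}.

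Here one statement, Proposition~\ref{univ}, replaces all three arguments of \cite{CSV}. It is proved by transposing a commutative square across an adjunction. No path is rewritten, and everything is strict, so there are no coherence isomorphisms to check. Apart from the definition of $\CC[\Jv]$, the proof of full faithfulness uses only the Yoneda Lemma and the existence of left Kan extensions of set-valued functors. Coends enter only when the coend formulas are wanted.

Several ingredients are borrowed. Our action is a strict counterpart of the Cayley functor of \cite{CSV}, and the Yoneda Lemma is also used there for one half of the coend formula. The recursion in Proposition~\ref{univ} is the formation of mates \cite{KS}, as in Kelly's doctrinal adjunction \cite{KelDA}. Comparing a free structure with a presheaf model in order to prove fullness is the idea of Lafont's gluing argument \cite{Laf}; see also \cite{Has,Shu}. What we add is the observation that the action computes Kan extension along $\Omega$, and the direct proof of this.

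Section~\ref{pairs} recalls the definition of $\CC[\Jv]$. In Section~\ref{construction} we extend each $F:\CC\to\Set$ to a functor $\bar F$ on $\CC[\Jv]$, and Section~\ref{universality} shows the extension to be universal. Full faithfulness follows in Section~\ref{ff} and the coend formulas in Section~\ref{coends}. Sections~\ref{strictness} and~\ref{variants} cover the non-strict, linear and autonomous variants.

\tableofcontents

\section{Dual pairs and actions}\label{pairs}

A \emph{right dual} of an object $J$ in a strict monoidal category consists of an object $\Jv$, a counit $\varepsilon:J\ox\Jv\to\II$ and a unit $\eta:\II\to\Jv\ox J$ which satisfy the \emph{snake equations}
\begin{equation}\label{snake}
(\varepsilon\ox J)\circ(J\ox\eta)=1_J\ ,\qquad (\Jv\ox\varepsilon)\circ(\eta\ox\Jv)=1_{\Jv}\ .
\end{equation}

Fix a strict monoidal category $\CC$ and an object $J\in\CC$. By enlarging the universe we may take $\CC$ to be small. As in \cite[Section~6]{CSV}, the strict monoidal category $\CD=\CC[\Jv]$ and the strict monoidal functor $\Omega:\CC\to\CD$ are defined by generators and relations.
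\begin{itemize}
\item[(i)] The objects are the formal expressions
\begin{equation}\label{word}
W=W_0\ox\Jv\ox W_1\ox\dots\ox\Jv\ox W_p\qquad(p\ge0,\ W_i\in\CC)\ .
\end{equation}
They are tensored by concatenation, the two adjacent objects of $\CC$ being tensored in $\CC$. Those with $p=0$ are the objects $\Omega A=A$ of $\CC$.
\item[(ii)] The morphisms are composites of generators $U\ox h\ox V$, where $U$ and $V$ are objects and $h$ is $\varepsilon$, $\eta$, or $\Omega g$ for a morphism $g$ of $\CC$.
\item[(iii)] The relations are the interchange law, the equations making $\Omega$ a strict monoidal functor, and \eqref{snake}, each tensored with arbitrary objects on both sides.
\end{itemize}
If $\Phi:\CC\to\CX$ is a strict monoidal functor between strict monoidal categories, any right dual of $\Phi J$ gives a strict monoidal extension of $\Phi$ to $\CD$. We simply substitute that dual, its counit and its unit for $\Jv$, $\varepsilon$ and $\eta$; the relations (iii) then hold in $\CX$.

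By an \emph{action} of $\CD$ on a category $\CP$ we mean a functor $\CP\times\CD\to\CP$, written $(P,W)\mapsto P\cdot W$, such that
\[
P\cdot\II=P\qquad\text{and}\qquad (P\cdot V)\cdot W=P\cdot(V\ox W)
\]
hold on objects and on morphisms; likewise for $\CC$. This is the same as a strict monoidal functor into the endofunctors of $\CP$, with tensor product $S\ox T=T\circ S$. For that tensor product, a right dual is a left adjoint. So \emph{an action of $\CC$ extends to $\CD$ whenever $-\cdot J$ has a left adjoint}.

For any action of $\CD$, the snake equations make \emph{transposition}
\begin{equation}\label{transpose}
\CP(P\cdot\Jv,Q)\lra\CP(P,Q\cdot J)\ ,\qquad u\mapsto u^\sharp=(u\cdot J)\circ(P\cdot\eta)\ ,
\end{equation}
a bijection, with inverse $v\mapsto(Q\cdot\varepsilon)\circ(v\cdot\Jv)$. This applies to the action of $\CD$ on itself by $\ox$. There, for $f:V\to W$, we have
\begin{equation}\label{three}
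(1_{W\ox\Jv})^\sharp=W\ox\eta\ ,\quad (W\ox\varepsilon)^\sharp=1_{W\ox J}\ ,\quad (f\ox\Jv)^\sharp=(W\ox\eta)\circ f\ ,
\end{equation}
by the definition, the first snake equation and the interchange law, respectively.

\section{Construction of $\bar F$}\label{construction}

Let $\CC$ act on the functor category $[\CC,\Set]$ by
\[
F\cdot A=F(A\ox-)\ .
\]
Restriction of set-valued functors along a functor between small categories has a left adjoint, namely left Kan extension \cite[X.3]{CWM}. Since $-\cdot J$ is restriction along $J\ox-$, the action extends to $\CD$, with $F\cdot\Jv=\mathrm{Lan}_{J\ox-}F$. For $F:\CC\to\Set$, define
\[
\bar F:\CD\to\Set\ ,\qquad \bar F(W)=(F\cdot W)(\II)\ .
\]

In the other direction, a functor $G:\CD\to\Set$ gives functors and natural transformations
\[
G_W=G(W\ox\Omega-):\CC\to\Set\ ,\qquad G_f=G(f\ox\Omega-):G_V\Ra G_W\ ,
\]
which depend functorially on $f:V\to W$ in $\CD$. For an object $A$ and a morphism $g$ of $\CC$, we have
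\[
G_\II=G\Omega\ ,\qquad G_{W\ox A}=G_W\cdot A\ ,\qquad G_{f\ox\Omega g}=G_f\cdot g\ .
\]

The equation $\bar F(W\ox A)=((F\cdot W)\cdot A)(\II)=(F\cdot W)(A)$ holds for morphisms as well as objects. It says that
\begin{equation}\label{extends}
\bar F_W=F\cdot W\quad\text{and}\quad\bar F_f=F\cdot f\ ;\qquad\text{in particular,}\quad\bar F\Omega=F\ .
\end{equation}

\section{Universality of $\bar F$}\label{universality}

\begin{proposition}\label{univ}
Let $F:\CC\to\Set$ and $G:\CD\to\Set$ be functors. For each natural transformation $\alpha:F\Ra G\Omega$ there is exactly one natural transformation $\beta:\bar F\Ra G$ with $\beta\Omega=\alpha$.
\end{proposition}

\begin{proof}
By recursion on $p$ in \eqref{word}, and since \eqref{transpose} is bijective, there is exactly one family of morphisms $\theta_W:F\cdot W\to G_W$ in $[\CC,\Set]$ such that
\begin{equation}\label{rules}
\theta_\II=\alpha\ ,\qquad \theta_{W\ox A}=\theta_W\cdot A\ ,\qquad (\theta_{W\ox\Jv})^\sharp=G_{W\ox\eta}\circ\theta_W
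\end{equation}
for all $W\in\CD$ and $A\in\CC$. If $\beta$ exists then, in view of \eqref{extends}, the transformations $\beta_{W\ox\Omega-}$ form such a family; the third rule is naturality of $\beta$ at the morphisms $W\ox\eta\ox A$. So $\beta_W$ has to be the component of $\theta_W$ at $\II$. Define it to be that component. The first two rules give $\beta\Omega=\alpha$.

Call a morphism $f:V\to W$ of $\CD$ \emph{good} when
\begin{equation}\label{good}
\theta_W\circ(F\cdot f)=G_f\circ\theta_V\ .
\end{equation}
If every morphism is good then evaluation at $\II$ shows that $\beta$ is natural. Identities are good, and so are composites of good morphisms. We need two more closure properties.

(a) \emph{If $f$ is good then so is $f\ox\Omega g$, for every $g:A\to B$ in $\CC$.} Indeed, acting by $g$ on both sides of \eqref{good} gives
\[
\theta_{W\ox B}\circ(F\cdot(f\ox\Omega g))=G_{f\ox\Omega g}\circ\theta_{V\ox A}\ .
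\]

(b) \emph{A morphism $f:V\ox\Jv\to W$ is good if and only if $f^\sharp:V\to W\ox J$ is good.} Indeed, by \eqref{rules}, the two sides of the equation for $f$ transpose to the two sides of the equation for $f^\sharp$:
\begin{align*}
(\theta_W\circ(F\cdot f))^\sharp&=(\theta_W\cdot J)\circ(F\cdot f)^\sharp=\theta_{W\ox J}\circ(F\cdot f^\sharp)\ ,\\
(G_f\circ\theta_{V\ox\Jv})^\sharp&=G_{f\ox J}\circ G_{V\ox\eta}\circ\theta_V=G_{f^\sharp}\circ\theta_V\ .
\end{align*}

Now, for every object $U$, the morphism $U\ox\Omega g$ is good by (a), while $U\ox\eta$ and $U\ox\varepsilon$ are good by (b) and the first two equations of \eqref{three}. If $f$ is good then so is $f\ox A$ by (a), and so is $f\ox\Jv$ by (b) and the third equation of \eqref{three}. Hence every generator $U\ox h\ox V$ is good, and therefore every morphism is.
\end{proof}

\section{Full faithfulness of $\Omega:\CC\to\CC[\Jv]$}\label{ff}

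Take $A\in\CC$ and $F=\CC(A,-)$. The element $1_A$ of $\bar F(A)=\CC(A,A)$ determines a natural transformation
\[
\rho:\CD(A,-)\Ra\bar F\ ,\qquad \rho_W(f)=\bar F(f)(1_A)\ .
\]

\begin{theorem}\label{main}
For every $A\in\CC$, the transformation $\rho$ is invertible. The functor $\Omega:\CC\to\CC[\Jv]$ is fully faithful.
\end{theorem}

\begin{proof}
For each $G:\CD\to\Set$, Proposition~\ref{univ} and the Yoneda Lemma give bijections
\[
\Nat(\bar F,G)\cong\Nat(\CC(A,-),G\Omega)\cong G(A)\cong\Nat(\CD(A,-),G)\ .
\]
Their composite takes $\beta$ to $\beta\circ\rho$, since both correspond to $\beta_A(1_A)\in G(A)$. So $\rho$ is invertible. For $g:A\to B$ in $\CC$, we have $\rho_B(\Omega g)=F(g)(1_A)=g$ by \eqref{extends}. Thus $\Omega:\CC(A,B)\to\CD(A,B)$ is the inverse of the bijection $\rho_B$.
\end{proof}

\begin{remark}
In the notation of \cite{CSV}, the Cayley functor takes $A$ to the module $\Upsilon A(Z,Y)=\CC(Z,A\ox Y)$. Tensoring $F$ with this module gives a functor isomorphic to $F\cdot A$. Modules compose associatively only up to isomorphism, whereas restrictions compose strictly. That is why the presentation of $\CD$ could be used directly.
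\end{remark}

\section{Coends for the homs with one end in $\CC$}\label{coends}

From now on we omit $\Omega$ from the names of morphisms. For $f:J\ox Y\to U$ and $g:U\to X\ox J$ in $\CD$, put
\begin{align*}
\hat f&=(\Jv\ox f)\circ(\eta\ox Y):Y\to\Jv\ox U\ ,\\
\check g&=(X\ox\varepsilon)\circ(g\ox\Jv):U\ox\Jv\to X\ .
\end{align*}
All coends below are over $\CC$.

For $P:\CC\to\Set$, the usual formula for a left Kan extension \cite[X.4]{CWM} says that
\[
\int^{Y}P(Y)\times\CC(J\ox Y,B)\lra(P\cdot\Jv)(B)\ ,\quad [x,f]\mapsto(P\cdot\Jv)(f)\big((P\cdot\eta)_Y(x)\big)\ ,
\]
is a bijection. Take $P=F\cdot V$ with $F=\CC(A,-)$, use \eqref{extends}, and replace $\bar F$ by $\CD(A,-)$ along $\rho$. The result is a bijection
\begin{equation}\label{onestep}
\begin{gathered}
\int^{Y}\CD(A,V\ox Y)\times\CC(J\ox Y,B)\lra\CD(A,V\ox\Jv\ox B)\ ,\\
[h,f]\mapsto(V\ox\hat f)\circ h\ .
\end{gathered}
\end{equation}

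\begin{theorem}\label{coendthm}
Let $A\in\CC$ and let $W$ be as in \eqref{word}. The function
\begin{gather*}
\int^{Y_1,\dots,Y_p}\CC(A,W_0\ox Y_1)\times\CC(J\ox Y_1,W_1\ox Y_2)\times\dots\times\CC(J\ox Y_p,W_p)\\
\xrightarrow{\ \zeta\ }\CD(A,W)\ ,\qquad [f_0,\dots,f_p]\mapsto(1\ox\hat f_p)\circ\dots\circ(1\ox\hat f_1)\circ f_0\ ,
\end{gather*}
is a bijection. So is the function
\begin{gather*}
\int^{X_1,\dots,X_p}\CC(W_0,X_1\ox J)\times\CC(X_1\ox W_1,X_2\ox J)\times\dots\times\CC(X_p\ox W_p,A)\\
\lra\CD(W,A)\ ,\qquad [g_0,\dots,g_p]\mapsto g_p\circ(\check g_{p-1}\ox1)\circ\dots\circ(\check g_0\ox1)\ .
\end{gather*}
\end{theorem}

\begin{proof}
For $p=0$, the function $\zeta$ is $\Omega:\CC(A,W_0)\to\CD(A,W_0)$ and Theorem~\ref{main} applies. For $p>0$, write $W=V\ox\Jv\ox W_p$. By induction, the function $\zeta$ for the object $V\ox Y$ is bijective, and its formula shows it to be natural in $Y\in\CC$. Substitute it into \eqref{onestep} with $B=W_p$. Since product with a set preserves coends, we obtain the function $\zeta$ for $W$, which is therefore bijective.

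Reversing both composition and tensor product exchanges $\varepsilon$ with $\eta$ and preserves the presentation (i)--(iii). So the second statement is the first one for $\CC$ with both reversed.
\end{proof}

The function $\zeta$ is the one shown to be invertible in \cite[Theorem~18]{CSV}. The recursive formulas of that paper are obtained by regrouping.

\begin{corollary}
For $A,B\in\CC$ and $U\in\CD$, there are bijections
\begin{align*}
\int^{Y}\CC(A,B\ox Y)\times\CD(J\ox Y,U)&\cong\CD(A,B\ox\Jv\ox U)\ ,\\
\int^{X}\CD(U,X\ox J)\times\CC(X\ox B,A)&\cong\CD(U\ox\Jv\ox B,A)\ ,
\end{align*}
given by $[h,f]\mapsto(B\ox\hat f)\circ h$ and $[g,h]\mapsto h\circ(\check g\ox B)$.
\end{corollary}

\begin{proof}
Expand $\CD(J\ox Y,U)$ by Theorem~\ref{coendthm}, naturally in $Y$. Because $\widehat{k\circ f}=(\Jv\ox k)\circ\hat f$, the first function becomes $\zeta$ for $W=B\ox\Jv\ox U$. The second is dual.
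\end{proof}

\section{A comment on strictness}\label{strictness}

For a monoidal category $\CC$ which need not be strict, adjoining a dual is specified by a bicategorical universal property. One asks for a strong monoidal functor $\Omega':\CC\to\CD'$ such that $\Omega'J$ has a right dual and the following holds for every monoidal category $\CX$. Restriction along $\Omega'$ is an equivalence from the groupoid of strong monoidal functors $\CD'\to\CX$ to the groupoid of those strong monoidal functors $\CC\to\CX$ whose value at $J$ has a right dual.

Any such $\Omega'$ is fully faithful. To see this, replace $\CC$ and $\CD'$ by the equivalent strict monoidal categories whose objects are finite lists of the old objects \cite[XI.3]{CWM}. Applied to lists entry by entry, $\Omega'$ becomes strict. By Section~\ref{pairs}, we then have $\Omega'=S\Omega$ for a strict monoidal functor $S:\CC[\Jv]\to\CD'$. The universal property gives $T:\CD'\to\CC[\Jv]$ with $T\Omega'\cong\Omega$, and it turns the isomorphism $ST\Omega'\cong\Omega'$ into $ST\cong1$. Thus $T$ is faithful. Since $T\Omega'$ is fully faithful by Theorem~\ref{main}, so is $\Omega'$.

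\section{A comment on linear and autonomous versions}\label{variants}

Suppose that $\CC$ is linear over a commutative ring $K$, with bilinear tensor product. The linear version of $\CC[\Jv]$ has the presentation of Section~\ref{pairs}, except that morphisms are linear combinations of composites and $\Omega$ is required to be linear. In the argument above, take $F$ and $G$ to be linear functors into $K$-modules. The Yoneda Lemma, the existence of left Kan extensions and their coend formula all hold for such functors, with $\ox_K$ in place of $\times$ \cite[Chapters~2 and~4]{KelBook}. Equation \eqref{good} is linear in $f$, so linear combinations of good morphisms are good. Nothing else changes. Hence Theorems~\ref{main} and~\ref{coendthm} hold for $K$-linear categories, with isomorphisms of $K$-modules in place of bijections.

Finally, reversing the tensor product shows that adjoining a left dual is also fully faithful. In \cite[Section~13]{CSV}, the free autonomous category $\mathrm{Auton}\,\CC$ is built as the colimit of a well-ordered chain in which each successor step adjoins one dual. The homs of a filtered colimit of categories are the filtered colimits of the homs, so a transfinite composite of fully faithful functors is fully faithful. We thus recover Delpeuch's theorem that $\CC\to\mathrm{Auton}\,\CC$ is fully faithful.

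\end{document}
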